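\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\polylog}{polylog}

\title{Nearly Quadratic Lower Bounds for Refuting Clique\\ with Bounded-Depth Verifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove nearly quadratic lower bounds on the number of bits needed to convince
a bounded-depth circuit that a random $n$-vertex graph has no large clique. For
any $\eps>0$, any $k\le n^{1-\eps}$, and any $\mathsf{AC}^0$ verifier of size
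$n^{o(\log n)}$, a witness for the absence of $k$-cliques in $\calG(n,1/2)$
needs $n^{2-\eps}/k$ bits, and an interactive proof with any number of rounds
needs $n^{2-\eps}/k^2$ bits. The restriction on the size is optimal, and we
match the second bound by a protocol with $(n/k)^2\polylog n$ bits. The first
bound comes from an extremal statement: a graph property that has such circuits
and excludes $k$-cliques has density at most $2^{-n^{2-\eps}/k}$, which is
nearly attained by the subgraphs of a Tur\'an graph.
\end{abstract}

\section{Introduction}

A graph sampled from $\calG(n,1/2)$ asymptotically almost surely has no clique
on $3\log n$ vertices. Efficient algorithms are only known to certify a much
weaker bound of order $\sqrt n$, by spectral methods, which also find planted
cliques of that size~\cite{AKS98}. The belief that one cannot do substantially
better is supported by unconditional lower bounds in restricted models, such as
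sum-of-squares~\cite{BHKKMP19}, regular resolution~\cite{ABdRLNR21},
Sherali--Adams with bounded coefficients~\cite{dRPR23}, and bounded-depth
circuits~\cite{Rossman08,CF16,GMZ23}.

An algorithm has to find its certificate, and one may ask whether the task
becomes easier if the certificate is supplied by an untrusted prover. For
random $3$-CNF formulas this appears to be so: Feige, Kim and Ofek~\cite{FKO06}
gave short witnesses of unsatisfiability at densities where no efficient
refutation algorithm is known. Whether nondeterminism similarly helps for clique
is open. A negative answer for all polynomial-time verifiers would imply
$\mathsf{NP}\neq\mathsf{coNP}$, so some restriction is needed. Proof complexity
restricts the rules of reasoning. We allow any sound form of reasoning, and
restrict the circuit that checks it.

Our main result answers the question for verifiers of bounded depth. Unless such
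a verifier is about as large as the brute-force circuit, ruling out cliques of
size $n^{o(1)}$ takes $n^{2-o(1)}$ bits from the prover, nearly the length of
the graph itself. For interactive proofs we determine the number of bits up to a
factor $n^{o(1)}$ for all $3\log n\le k\le n^{1-\eps}$. The question for general
polynomial-time verifiers remains open, and our methods do not address it.

\subsection{Bounded-Depth Verifiers}

We describe the model informally here; see Section~\ref{sec:model} for the
definitions. A verifier is a circuit of unbounded fan-in AND and OR gates and
negations. It reads the whole graph $G$ and a witness of $w$ bits. If $G$
contains a $k$-clique, then it must reject every witness, and for most graphs it
should accept some witness. In an interactive proof the verifier also uses
randomness and exchanges messages with the prover.

Two simple observations delimit the interesting parameters. First, a depth-$2$
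circuit of size $n^{O(\log n)}$ checks without any witness that there is no
clique on $\lceil 3\log n\rceil$ vertices. Second, a depth-$2$ verifier can
simulate any nondeterministic circuit with $T$ gates, by asking for the values
of all gates as a witness of $T$ bits. A lower bound $w=\omega(n^2)$ would
therefore be a superlinear lower bound for general nondeterministic circuits.
This leaves verifiers of size $n^{o(\log n)}$ and witnesses of up to about $n^2$
bits.

To our knowledge no lower bound was known in this range, even for
polynomial-size verifiers and witnesses of linear length.
Rossman~\cite{Rossman08} proved that small bounded-depth circuits are unlikely
to notice a planted clique, and this has been extended to large
cliques~\cite{CF16,GMZ23}; see also~\cite{Chukhin26} for recent worst-case
bounds. These results concern circuits without a witness. They cannot be
combined with a union bound over witnesses, since even a circuit that reads a
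single edge notices the clique with probability $\Omega(k^2/n^2)$. For parity,
exponentially small correlation bounds do give lower bounds on witness
length~\cite{Ajtai83,Hastad14}. Such bounds hold against all quasipolynomial
sizes, however, and our problem is easy in size $n^{O(\log n)}$.

\subsection{Lower Bounds for Witnesses}

Fixing the witness of a verifier gives a circuit that rejects all graphs with a
$k$-clique. We show that such a circuit accepts very few graphs.

\begin{theorem}[informal]\label{thm:density-informal}
Let $k\le n^{1-\eps}$. A bounded-depth circuit of size $n^{o(\log n)}$ that
rejects every graph with a $k$-clique accepts at most a $2^{-n^{2-\eps}/k}$
fraction of all graphs.
\end{theorem}

This is optimal up to the factor $n^\eps$. Split the vertices into $k-1$ nearly
equal parts and accept if no part contains an edge. This is a single AND of at
most $n^2/k$ negated inputs, so it accepts a fraction at least $2^{-n^2/k}$.
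Thus, although almost all graphs are $K_k$-free for $k\ge 3\log n$, small
circuits cannot do much better than Tur\'an's construction. A union bound over
the witnesses gives our first lower bound.

\begin{corollary}[informal]\label{cor:witness-informal}
Let $k\le n^{1-\eps}$. A bounded-depth verifier of size $n^{o(\log n)}$ needs
witnesses of $n^{2-\eps}/k$ bits to certify that $G\sim\calG(n,1/2)$ has no
$k$-clique.
\end{corollary}

In particular, certifying that a random graph is Ramsey takes $n^{2-o(1)}$ bits.
It also follows that an almost sure property in monadic NP, with arbitrary
built-in relations, cannot exclude cliques of size $n^{1-\eps}$.

\subsection{Lower Bounds for Interactive Proofs}

A randomized verifier may restrict attention to a random set of about $n/k$
vertices. This saves another factor $k$, and we show that no further polynomial
saving is possible.

\begin{theorem}[informal]\label{thm:ip-informal}
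Let $3\log n\le k\le n^{1-\eps}$. An interactive proof that
$G\sim\calG(n,1/2)$ has no $k$-clique needs $n^{2-\eps}/k^2$ bits of
communication if the verifier has bounded depth and size $n^{o(\log n)}$. On the
other hand, $(n/k)^2\polylog n$ bits suffice for a verifier of depth $4$ and
polynomial size.
\end{theorem}

The lower bound allows any number of rounds and private coins, does not charge
for public coins, and only needs soundness against a randomly planted clique.
All our lower bounds hold up to depth $o(\log n/\log\log n)$.

The proofs separate the randomness of the graph from that of the planted clique.
For a fixed circuit we show that the graphs at which a planted clique is likely
to be noticed form an exponentially small set, so that we can afford a union
bound over everything the prover may say. This use of a union bound goes back to
Ajtai~\cite{Ajtai83}. For the clique formula, de Rezende, Engstr\"om, Ghannane
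and Risse~\cite{dREGR26} take such a union bound over all proof lines of
$n^{2-\eps}$ bits, with a tail bound for low-degree polynomials in the graph.

Our contribution is the corresponding tail bound for circuits. We start from
Rossman's bottleneck argument~\cite{Rossman08}: if a circuit notices a clique,
then its output depends on a small subset of the clique, or some gate depends on
all vertices of a subset of logarithmic size. We count these subsets with the
multi-switching lemma~\cite{Hastad14,IMP12}, applied to an encoding of the graph
in which one bit inserts a vertex into a clique. The random restriction
preserves only a tiny fraction of the subsets, and the switching lemma
leaves an exceptional set of variables that depends on the restriction. We
overcome both difficulties by a second moment argument, similar to the proof of
the spread lemma in~\cite{MNSZ22}.

\paragraph{Organization.}
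Section~\ref{sec:prelim} collects notation and the two results that we use
without proof. Section~\ref{sec:model} defines the verifiers and gives the upper
bound. In Section~\ref{sec:bounds} we state our main theorem and derive the
lower bounds from it, and Section~\ref{sec:main} contains its proof. We end with
open problems in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are base $2$ and $[n]=\{1,\dots,n\}$. For a string $y\in\{0,1\}^X$
and $B\subseteq X$, let $y^B$ be $y$ with the coordinates in $B$ flipped.

\subsection{Graph Theory}

We identify a graph on $[n]$ with its edge set and with the indicator vector of
that set. We write $\oplus$ for symmetric difference, $H[U]$ for the edges of
$H$ inside $U$, and $K_A$ for the set of all pairs inside $A$. The distribution
$\calG(n,1/2)$ is uniform over graphs on $[n]$. The \emph{planted distribution}
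$\calG(n,1/2,k)$ is that of $G\cup K_A$, where $G\sim\calG(n,1/2)$ and $A$ is an
independent uniform $k$-subset of $[n]$. Since
$n^\kappa2^{-\binom\kappa2}=o(1)$ for $\kappa=\lceil3\log n\rceil$, a uniform
graph asymptotically almost surely has no $\kappa$-clique.

\subsection{Circuits and Decision Trees}

A circuit consists of inputs, constants, negations, and AND and OR gates of
unbounded fan-in. Its \emph{size} is the number of gates, including inputs, plus
the number of wires. The \emph{height} of a gate is the largest number of AND
and OR gates on a path ending in it, and the \emph{depth} of the circuit is the
largest height.

List the gates in topological order, and replace each AND or OR gate
$g_1\circ\dots\circ g_r$ by its $r$ prefixes $g_1\circ\dots\circ g_i$, all of
which are assigned the height of that gate. We call the resulting functions the
\emph{nodes} of the circuit. A circuit of size $S$ has at most $S$ nodes. Each
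node is an input, a constant, a copy or negation of an earlier node, or the AND
or OR of two earlier nodes.

A \emph{$q$-random restriction} independently leaves each variable free with
probability $q$ and otherwise sets it to a uniform bit.

\begin{theorem}[Multi-switching lemma {\cite[Lemma 3.8]{Hastad14}}]\label{thm:switch}
Consider at most $S$ CNF formulas of width at most $\ell'$, and let
$\ell\ge\log(2S)$ and $t\ge1$ be integers. Under a $q$-random restriction,
except with probability $S(24q\ell')^t$, there is a decision tree of depth at
most $t$ such that, at each of its leaves, each of the restricted formulas is
computed by a decision tree of depth at most $\ell$.
\end{theorem}

\subsection{The Sum-Check Protocol}

\begin{theorem}[\cite{LFKN92}]\label{thm:sumcheck}
Let $P$ be a polynomial over a finite field $\F$ in $v$ variables, of degree at
most $D$ in each, and let $\Omega\subseteq\F$. There is a $v$-round public-coin
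protocol for the claim $\sum_{a\in\{0,1\}^v}P(a)=0$ with perfect completeness
and soundness error $vD/|\Omega|$. In each round the prover sends $D+1$ field
elements and the verifier sends a uniform element of $\Omega$. The verifier
decides using $O(vD)$ field operations and one evaluation of~$P$.
\end{theorem}

\section{Proof Systems with Bounded-Depth Verifiers}\label{sec:model}

This section defines the two kinds of proofs that we consider and shows the
upper bound of Theorem~\ref{thm:ip-informal}.

\begin{definition}[Witness]
A \emph{$k$-sound verifier with witness length $w$} is a circuit $V(G,z)$, where
$z\in\{0,1\}^w$, such that $V(G,z)=0$ whenever $G$ contains a $k$-clique. It
\emph{certifies} $G$ if $V(G,z)=1$ for some $z$.
\end{definition}

\begin{definition}[Interactive Proof]
An \emph{interactive verifier} holds a graph $G$ and a uniformly random string
$r$. It exchanges messages with a prover according to a fixed schedule, which
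prescribes the length of each message and which of three kinds it is:
\begin{itemize}
\item a \emph{prover message}, which is an arbitrary function of the earlier
  messages,
\item a \emph{public message}, which consists of prescribed bits of $r$, or
\item a \emph{computed message}, each bit of which is the output of a circuit
  applied to $G$, $r$ and the earlier messages.
\end{itemize}
A final circuit, applied to $G$, $r$ and all messages, decides whether to
accept. The \emph{size} of the verifier is the total size of its circuits, and
its \emph{depth} is their largest depth. Its \emph{cost} is the total length of
the prover messages and the computed messages. We write $\val(G)$ for the
largest acceptance probability on $G$ over all provers.
\end{definition}

Once the coins and the messages are fixed, an interactive verifier is a single
circuit.

\begin{lemma}\label{lem:transcript}
Consider an interactive verifier of depth $d_0$, size $S_0$ and cost $w$. For
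every $r$ and every choice $z\in\{0,1\}^w$ of the prover messages and computed
messages, there is a circuit $C_{r,z}$ of depth at most $d_0+1$ and size at most
$6S_0$ with the following property. It accepts $G$ if and only if the verifier,
given $G$, $r$ and the prover messages in $z$, sends the computed messages in
$z$ and accepts.
\end{lemma}

\begin{proof}
Hard-wire $r$ and $z$ into all circuits of the verifier, of which there are at
most $S_0$. Negate the circuit for a computed bit if that bit is $0$ in $z$.
Then take the AND of all these circuits and the final one.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $3\log n\le k\le n$. There is an interactive verifier of depth $4$, size
$n^{O(1)}$ and cost $(n/k)^2\polylog n$ such that $\val(G)=1$ asymptotically
almost surely for $G\sim\calG(n,1/2)$, and $\val(G)\le1/3$ for every $G$ with a
$k$-clique.
\end{theorem}

\begin{proof}
Let $\kappa=\lceil3\log n\rceil\le k$, and let $N=2^b$ be the least power of two
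with $N\ge(4\kappa n/k)\ln(10\kappa)$. Pad $G$ with isolated vertices so that
the number of vertices is a power of two below $2n$. The verifier publicly
samples independent uniform vertices $v_a$ for $a\in\{0,1\}^b$. Let $G'$ be the
graph on $\{0,1\}^b$ in which $a$ and $a'$ are adjacent if $v_a$ and $v_{a'}$
are adjacent in $G$. Each entry of its adjacency matrix has a polynomial-size
DNF in $G$ and $r$.

If $G$ has no $\kappa$-clique, then neither has $G'$. If $G$ has a $k$-clique,
split it into $\kappa$ parts of size at least $k/(2\kappa)$. Each part is missed
by all samples with probability at most $(1-k/(4\kappa n))^N\le1/(10\kappa)$.
Hence $G'$ has a $\kappa$-clique with probability at least $9/10$.

Let $Q$ be a prime with $N^\kappa<Q\le2N^\kappa$, and let $\widetilde E$ be the
multilinear extension of the adjacency matrix of $G'$ over $\F_Q$. The sum of
$\prod_{i<j}\widetilde E(a_i,a_j)$ over all $a_1,\dots,a_\kappa\in\{0,1\}^b$
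counts the ordered $\kappa$-cliques of $G'$, so it vanishes in $\F_Q$ if and
only if there are none. Run the protocol of Theorem~\ref{thm:sumcheck} on this
sum, with challenges from a set of size $N^\kappa=2^{b\kappa}$. The prover sends
$\polylog n$ bits, and the soundness error is $o(1)$.

The decision of that protocol is computed by a circuit of fan-in two and size
$N^2\polylog n$ from $G'$ and the messages, since it needs $\binom\kappa2$
evaluations of $\widetilde E$. In a last message the prover sends the values of
all its gates. The verifier checks them, and that the output is $1$, with a CNF
in the messages and the entries of $G'$. The total depth is $4$, and the total
soundness error is at most $1/10+o(1)$.
\end{proof}

\section{Lower Bounds for Witnesses and Interactive Proofs}\label{sec:bounds}

In this section we describe how cliques are planted, state our main theorem, and
derive the lower bounds from it. The main theorem is proved in
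Section~\ref{sec:main}.

For the rest of the paper fix a constant $\eps\in(0,1)$, let $n$ be sufficiently
large in terms of $\eps$, and let $2\le k\le n^{1-\eps}$. Define the constants
\[
  \eta=\eps/4,\qquad \sigma=\eta^2/2,\qquad \delta=\sigma^2/64,
\]
and the parameters
\[
  \lambda=\lceil n^\eta\rceil,\qquad \mu=k\lambda,\qquad
  M=\lfloor n^2/\mu^2\rfloor,\qquad m=\lfloor(\sigma/8)\log n\rfloor .
\]
Note that $\mu\le n$, $M\ge n^2/(2\mu^2)$ and $m\ge2$. We call a circuit
\emph{small} if its depth is at most $d$ and its size at most $S$, where
\[
  d=\lfloor2\delta\log n/\log\log n\rfloor,\qquad S=n^{2\delta\log n}.
\]

\subsection{Planting Cliques in Blocks}

Fix \emph{blocks} $U_1,\dots,U_M\subseteq[n]$, each of size $\mu$, such that
every pair of vertices lies in at most $\log n$ blocks. They exist because, for
independent uniform blocks, a given pair lies in $s$ or more of them with
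probability at most $\binom Ms(\mu/n)^{2s}\le1/s!$, which is less than $n^{-2}$
for $s=\lceil\log n\rceil$. Let $X=\{(j,u)\mid j\in[M],\,u\in U_j\}$.

\begin{definition}[State]
A random \emph{state} $\beta=(G,y,F_1,\dots,F_M)$ is sampled as follows. The
graph $G\sim\calG(n,1/2)$ and the string $y\in\{0,1\}^X$ are uniform and
independent. Let $I_j=\{u\in U_j\mid y_{j,u}=0\}$. Each $F_j$ is then an
independent uniform bipartite graph between $I_j$ and $U_j\setminus I_j$. The
state is \emph{balanced} if $|I_j|\ge\mu/4$ for all $j$.
\end{definition}

Being balanced depends only on $y$, and by Hoeffding's inequality it fails with
probability at most $Me^{-\mu/8}\le1/n$.

A \emph{patch} is a non-empty set $B\subseteq\{j\}\times I_j$ for some $j$. We
also view $B$ as a set of vertices, but patches in different blocks are always
disjoint. The graph $G^B$ is obtained from $G$ by flipping every pair in $F_j$
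that has an endpoint in $B$, and adding $K_B$. Thus $B$ is a clique in $G^B$. We
set $G^\emptyset=G$.

\begin{definition}[Critical Patch]
Fix a state. A patch $B$ is \emph{essential} for a Boolean function $h$ on
graphs if for every $u\in B$ there is a $B'\subseteq B$ with
$h(G^{B'})\ne h(G^{B'\setminus\{u\}})$. It is \emph{critical} for a circuit $C$
if
\begin{enumerate}
\item $|B|\le m$ and $B$ is essential for the output of $C$, or
\item $m<|B|\le2m$ and $B$ is essential for some node of $C$.
\end{enumerate}
\end{definition}

The next lemma is Rossman's bottleneck argument~\cite{Rossman08} in our
notation.

\begin{lemma}\label{lem:bottleneck}
If $A$ is a patch with $C(G^A)\ne C(G)$, then $A$ contains a patch that is
critical for $C$.
\end{lemma}

\begin{proof}
For a node $h$, let $T(h)$ be the set of elements of $A$ on which the function
$B\mapsto h(G^B)$, defined on the subsets of $A$, depends. Since
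$h(G^B)=h(G^{B\cap T(h)})$, the set $T(h)$ is essential for $h$ whenever it is
non-empty. For the output it is non-empty by assumption, so we are done if it
has size at most $m$.

Otherwise consider the first node $h$ with $|T(h)|>m$. It is not an input, since
the presence of a pair in $G^B$ depends only on which of its two endpoints are
in $B$. Nor is it a constant, a copy or a negation. So $h$ is the AND or OR of
two earlier nodes $h_1$ and $h_2$. Then $T(h)\subseteq T(h_1)\cup T(h_2)$ has
size at most $2m$ and is critical.
\end{proof}

A \emph{measure} $\nu$ assigns non-negative weights to patches, with total
weight $\|\nu\|\le1$. For a patch $\tau$ we write
$\nu[\tau]=\sum_{B\supseteq\tau}\nu(B)$, and we say that $\nu$ is
\emph{$w$-spread} if
\[
  \nu[\tau]\le n^{-\sigma|\tau|}/w\qquad\text{for every patch }\tau .
\]
Our main theorem says that, outside an exponentially small set of states, the
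critical patches cannot carry a spread measure of substantial weight.

\begin{theorem}\label{thm:main}
Let $C$ be a small circuit and let $w\ge1$. With probability at least
$1-2^{-w}/n^2$ over the state, every $w$-spread measure $\nu$ supported on the
patches critical for $C$ satisfies $\|\nu\|\le2n^{-\sigma/8}$.
\end{theorem}

We call a state \emph{typical} for $C$ and $w$ if this conclusion holds. In both
applications we use that a uniform $k$-subset of a set of size $s$ contains $i$
given elements with probability at most $(k/s)^i$.

\subsection{Witnesses}

We first establish Theorem~\ref{thm:density-informal}.

\begin{theorem}\label{thm:density}
A small circuit $C$ that rejects every graph with a $k$-clique accepts at most a
$2^{-n^{2-\eps}/k}/n$ fraction of all graphs.
\end{theorem}

\begin{proof}
Let $w=n^{2-\eps}/k$. We show that no balanced state with $C(G)=1$ is typical
for $C$ and $w$. Since $G$ is independent of $y$, Theorem~\ref{thm:main} then
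gives $(1-1/n)\Pr[C(G)=1]\le2^{-w}/n^2$, which implies the claim.

Fix such a state. Every patch $A$ of size $k$ has $C(G^A)=0$, so by
Lemma~\ref{lem:bottleneck} it contains a critical patch $b(A)$. Let
$R=\lfloor\mu/(16m)\rfloor$ and choose $j\in[M]$ uniformly. For $i=1,\dots,R$,
let $A_i$ be a uniform $k$-subset of $I_j\setminus(B_1\cup\dots\cup B_{i-1})$
and put $B_i=b(A_i)$. At most $2mR\le\mu/8$ vertices are ever removed, so each
$A_i$ is drawn from a set of size at least $\mu/8\ge k$. Let $\nu$ be the
distribution of $B_i$ for a uniform $i\in[R]$. It is supported on critical
patches and $\|\nu\|=1$.

A patch $\tau$ can be contained in $B_i$ only if $j$ is its block. In that case
it is contained in at most one of the disjoint sets $B_1,\dots,B_R$, and it is
contained in a given $A_i$ with probability at most $(8/\lambda)^{|\tau|}$.
Using $\min(x,x')\le x^{1-\eta}(x')^\eta$ and $(8/\lambda)^\eta\le n^{-\sigma}$,
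we obtain
\[
  \nu[\tau]\le\frac1M\min\bigl(1/R,\,(8/\lambda)^{|\tau|}\bigr)
  \le\frac{n^{-\sigma|\tau|}}{MR^{1-\eta}} .
\]
As $\mu/(32m)\le R\le n$ and $\mu\le2kn^\eta$, we have
\[
  MR^{1-\eta}\ge\frac{n^2}{2\mu^2}\cdot\frac{\mu}{32m}\cdot n^{-\eta}
  \ge\frac{n^{2-2\eta}}{128mk}\ge w .
\]
So $\nu$ is $w$-spread and has weight $1$, and the state is not typical.
\end{proof}

Corollary~\ref{cor:witness-informal} follows at once.

\begin{corollary}\label{cor:witness}
A small $k$-sound verifier with witness length at most $n^{2-\eps}/k$ certifies
at most a $1/n$ fraction of all graphs.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:density} to $V(\cdot,z)$ and sum over all witnesses $z$.
\end{proof}

A property of graphs is in \emph{monadic NP with built-in relations} if it is
defined by a sentence $\exists Y_1\cdots\exists Y_c\,\varphi$. Here the $Y_i$
range over sets of vertices, and $\varphi$ is a first-order formula in the edge
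relation, the $Y_i$, and arbitrary relations on $[n]$ that depend only on $n$.

\begin{corollary}\label{cor:monadic}
Fix a property in monadic NP with built-in relations. For all large $n$, if it
holds for at least a $2^{-n}$ fraction of the graphs on $[n]$, then it holds for
a graph on $[n]$ with a clique of size $\lfloor n^{1-\eps}\rfloor$.
\end{corollary}

\begin{proof}
Suppose that it holds for no such graph. For each of the $2^{cn}$ choices of
$Y_1,\dots,Y_c$, the formula $\varphi$ is a circuit of constant depth and
polynomial size. Theorem~\ref{thm:density} with $\eps/2$ in place of $\eps$
shows that the property has density at most $2^{cn-n^{1+\eps/2}}<2^{-n}$.
\end{proof}

\subsection{Interactive Proofs}

The next theorem, together with Theorem~\ref{thm:upper}, establishes
Theorem~\ref{thm:ip-informal}.

\begin{theorem}\label{thm:ip}
Every interactive verifier of depth at most $\delta\log n/\log\log n$, size at
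most $n^{\delta\log n}$ and cost at most $n^{2-\eps}/k^2$ satisfies
\[
  \E_{G^*\sim\calG(n,1/2,k)}[\val(G^*)]
  \ \ge\ \E_{G\sim\calG(n,1/2)}[\val(G)]-n^{-\delta}.
\]
\end{theorem}

\begin{proof}
We first couple $G$ and $G^*$. Apply a uniform permutation of $[n]$ to the
blocks, which preserves their defining property, and sample a state. If it is
balanced, choose $j\in[M]$ uniformly, let $A$ be a uniform $k$-subset of $I_j$,
and put $G^*=G^A$. Otherwise put $G^*=G\cup K_A$ for a uniform $k$-subset $A$ of
$[n]$. In both cases $G^*=(G\oplus F)\cup K_A$ for a pair $(F,A)$ that is
independent of $G$, and $A$ is uniform by symmetry. Hence
$G^*\sim\calG(n,1/2,k)$. The coupling does not depend on the verifier or its
coins.

For each graph $G$ fix an optimal prover $P_G$. Let $z(G,r)$ consist of the
prover messages and computed messages when $P_G$ interacts with the verifier on
input $G$ and coins $r$. With the circuits of Lemma~\ref{lem:transcript}, which
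are small, we have $\val(G)=\Pr_r[C_{r,z(G,r)}(G)=1]$. Suppose that
$C_{r,z(G,r)}(G^*)=1$. By induction on the messages, the same prover $P_G$ then
produces the same messages on input $G^*$ and coins $r$, and the verifier
accepts. Therefore $\val(G^*)\ge\Pr_r[C_{r,z(G,r)}(G^*)=1]$, and it suffices to
prove, for each fixed $r$ and each fixed choice of the blocks, that
\begin{equation}\label{eq:ip}
  \Pr\bigl[C_{r,z(G,r)}(G^*)\ne C_{r,z(G,r)}(G)\bigr]\le n^{-\delta}.
\end{equation}

Let $w=n^{2-\eps}/k^2$, so that $1\le w\le M$. There are at most $2^w$ circuits
$C_{r,z}$. By Theorem~\ref{thm:main} and a union bound, except with probability
$1/n+1/n^2$ the state is balanced and typical for $w$ and all of these circuits.
Fix such a state. It determines $G$ and hence $C=C_{r,z(G,r)}$.

For each patch $A$ of size $k$ with $C(G^A)\ne C(G)$, choose a critical patch
$b(A)\subseteq A$ by Lemma~\ref{lem:bottleneck}. Let $\nu(B)$ be the probability
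over $j$ and $A$ that $C(G^A)\ne C(G)$ and $b(A)=B$. For every patch $\tau$,
\[
  \nu[\tau]\le\Pr[\tau\subseteq A]\le(4/\lambda)^{|\tau|}/M
  \le n^{-\sigma|\tau|}/w .
\]
So $\nu$ is $w$-spread, and $\Pr[C(G^A)\ne C(G)]=\|\nu\|\le2n^{-\sigma/8}$.
This gives~\eqref{eq:ip}, since $1/n+1/n^2+2n^{-\sigma/8}\le n^{-\delta}$.
\end{proof}

\section{Critical Patches Are Not Spread}\label{sec:main}

This section proves Theorem~\ref{thm:main}. Let us outline the argument. We
write $G$ as a function of $y$ in such a way that flipping the bits of a patch
$B$ has some chance of producing $G^B$. After a random restriction of $y$, and
after fixing a further exceptional set $Z$ of bits, all nodes of the circuit
become shallow decision trees. A shallow tree has few essential sets. So, apart
from a short list, every critical patch that survives the experiment must meet
$Z$. A spread measure gives little weight to the list. By a second moment
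computation, its surviving part is also distributed too evenly to be
concentrated on any small set $Z$, even one chosen after the experiment.

We use the parameters
\[
  \ell=\lceil\log^2n\rceil,\qquad p=(48\ell)^{-d},\qquad
  \pi_i=p^i\,2^{-\binom i2}.
\]
For large $n$ we have $\ell\ge\log(2S)$ and $48\ell\le\log^3n$. Hence
$\ell/p\le(\log n)^{6d}\le n^{12\delta}\le n^{\sigma/4}$. Together with
$4^m\le n^{\sigma/4}$ this yields
\begin{equation}\label{eq:params}
  4^m\ell/p\le n^{\sigma/2},\qquad\text{and}\qquad
  1/\pi_i\le(2^m/p)^i\quad\text{for }i\le2m .
\end{equation}

\paragraph{Organization.}
In Section~\ref{sec:proof} we state two lemmas on decision trees and use them to
prove the main theorem. The lemmas are proved in Sections~\ref{sec:count}
and~\ref{sec:collapse}.

\subsection{The Second Moment Argument}\label{sec:proof}

\begin{lemma}\label{lem:count}
Let $\varphi\colon\{0,1\}^X\to\{0,1\}$ have a decision tree of depth at most
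$\ell$, and let $y\in\{0,1\}^X$. There are at most $\ell^i2^{\binom i2}$ sets
$B\subseteq X$ of size $i$ such that the function $B'\mapsto\varphi(y^{B'})$,
defined on the subsets of $B$, depends on every element of $B$.
\end{lemma}

\begin{lemma}\label{lem:collapse}
Let $C$ be a small circuit, and substitute for each of its inputs a decision
tree of depth at most $\ell$ over the variables $X$. Let $t\ge1$ be an integer,
let $y\in\{0,1\}^X$ be uniform, and independently let $L\subseteq X$ contain
each variable with probability $p$. Except with probability $dS2^{-t}$, there is
a set $Z\subseteq X$ of size at most $dt$ such that every node of $C$ has a
decision tree of depth at most $\ell$ once the variables outside $L\setminus Z$
are fixed according to $y$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We extend the state $\beta$ by further independent random choices. For each $j$
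let $H_j$ be a uniform graph on $U_j$, subject to agreeing with $F_j$ on the
pairs between $I_j$ and $U_j\setminus I_j$. Let $L\subseteq X$ contain each
element with probability $p$. Define
\[
  H_0=G\oplus\bigoplus_{j\in[M]}H_j[U_j\setminus I_j],
  \qquad
  \Gamma(x)=H_0\oplus\bigoplus_{j\in[M]}H_j\bigl[\{u\in U_j\mid x_{j,u}=1\}\bigr]
\]
for $x\in\{0,1\}^X$. Then $\Gamma(y)=G$. Without conditioning on the state, the
objects $H_0,H_1,\dots,H_M,y$ are independent and uniform, and $L$ is
independent of them. For fixed $H_0,\dots,H_M$, each edge of $\Gamma(x)$ depends
on at most $2\log n\le\ell$ bits of $x$, because a pair lies in at most $\log n$
blocks.

We may thus apply Lemma~\ref{lem:collapse} to $C(\Gamma(x))$ with
$t=\lceil w\rceil+\ell$. Say that $C$ \emph{collapses} if its conclusion holds.
By~\eqref{eq:params} we have $1/\pi_{2m}\le n^{\sigma m}\le n^{(\sigma^2/8)\log n}$,
and $2^{-t}\le2^{-w}n^{-\log n}$. By Markov's inequality, the states that
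violate
\begin{equation}\label{eq:good}
  \Pr[C\text{ does not collapse}\mid\beta]\le\pi_{2m}/n
\end{equation}
have probability at most $n\,dS2^{-t}/\pi_{2m}\le2^{-w}/n^2$. Fix a state that
satisfies~\eqref{eq:good}, and a $w$-spread measure $\nu$ on its critical
patches. It remains to bound $\|\nu\|$. From now on all probabilities are
conditioned on this state.

Call a patch $B$ in block $j$ \emph{realized} if $B\subseteq L$ and
$H_j[B]=K_B\setminus G$, and let $\chi_B$ be the indicator of this event. The
graph $\Gamma(y^B)$ arises from $G$ by flipping the pairs of $F_j$ with an
endpoint in $B$ and the pairs of $H_j[B]$. Hence, if $B$ is realized, then
\begin{equation}\label{eq:realized}
  \Gamma(y^{B'})=G^{B'}\qquad\text{for all }B'\subseteq B .
\end{equation}
Being realized imposes one independent condition for each element of $B$ and one
for each pair in $B$. The conditions shared by $B$ and $B'$ are exactly those of
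$B\cap B'$, so
\begin{equation}\label{eq:moments}
  \E[\chi_B]=\pi_{|B|},\qquad
  \E[\chi_B\chi_{B'}]=\pi_{|B|}\pi_{|B'|}/\pi_{|B\cap B'|}.
\end{equation}
Define
\[
  W=\sum_B\frac{\nu(B)\chi_B}{\pi_{|B|}},\qquad
  W_\xi=\sum_{B\ni\xi}\frac{\nu(B)\chi_B}{\pi_{|B|}}\quad\text{for }\xi\in X .
\]
Then $\|\nu\|=\E[W]$, and we split this expectation into three parts.

\emph{The circuit does not collapse.} Critical patches have size at most $2m$,
so always $W\le1/\pi_{2m}$. By~\eqref{eq:good} this case contributes at most
$1/n$.

\emph{The circuit collapses and the patch avoids $Z$.} Suppose that $B$ is
realized, disjoint from $Z$, and essential for a node $h$. For $B'\subseteq B$
the string $y^{B'}$ agrees with $y$ outside $L\setminus Z$. So
by~\eqref{eq:realized} we have $h(G^{B'})=\varphi(y^{B'})$, where $\varphi$ is
the decision tree to which $h$ has collapsed. By Lemma~\ref{lem:count}, for each
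node there are at most $\ell^i2^{\binom i2}$ such patches of size $i$. Each has
weight $\nu(B)\le n^{-\sigma i}$. For $i\le2m$ their total contribution to $W$
is, by~\eqref{eq:params}, at most
\[
  \ell^i2^{\binom i2}n^{-\sigma i}/\pi_i
  =\bigl(2^{i-1}\ell\,n^{-\sigma}/p\bigr)^i\le n^{-\sigma i/2}.
\]
Only the output matters for $i\le m$, while there are at most $S$ nodes to
consider for $i>m$. Since $m+1>(\sigma/8)\log n$ and
$S=n^{(\sigma^2/32)\log n}$, this case contributes at most
\[
  \sum_{i\ge1}n^{-\sigma i/2}+S\sum_{i>m}n^{-\sigma i/2}
  \le2n^{-\sigma/2}+2n^{-(\sigma^2/32)\log n}\le3n^{-\sigma/2}.
\]

\emph{The circuit collapses and the patch meets $Z$.} By Cauchy--Schwarz, these
patches contribute to $W$ at most
\[
  \sum_{\xi\in Z}W_\xi\le\Bigl(dt\sum_{\xi\in X}W_\xi^2\Bigr)^{1/2}.
\]
The right-hand side no longer involves $Z$. By~\eqref{eq:moments},
\begin{align*}
  \sum_{\xi\in X}\E[W_\xi^2]
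  &=\sum_{B,B'}\nu(B)\nu(B')\,\frac{|B\cap B'|}{\pi_{|B\cap B'|}}
  \le\sum_B\nu(B)\sum_{\emptyset\ne\tau\subseteq B}
     \frac{|\tau|\,\nu[\tau]}{\pi_{|\tau|}}\\
  &\le\frac1w\sum_{i=1}^{2m}i\binom{2m}i\bigl(2^mn^{-\sigma}/p\bigr)^i
  \le\frac1w\sum_{i\ge1}\bigl(4^mn^{-\sigma}/p\bigr)^i
  \le\frac{2n^{-\sigma/2}}w ,
\end{align*}
where we used $i\binom{2m}i\le(2m)^i\le2^{mi}$ and~\eqref{eq:params}. Since
$t\le3w\ell$, Jensen's inequality bounds the expected contribution of this case
by $(6d\ell\,n^{-\sigma/2})^{1/2}\le n^{-\sigma/8}$.

Adding the three parts gives
$\|\nu\|\le1/n+3n^{-\sigma/2}+n^{-\sigma/8}\le2n^{-\sigma/8}$.
\end{proof}

\subsection{Shallow Trees Have Few Essential Sets}\label{sec:count}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $B$ be such a set. We list its elements one at a time. Suppose that we have
listed a proper subset $B_0$, of size $s\ge0$. We claim that, on one of the
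$2^s$ inputs $y^{B'}$ with $B'\subseteq B_0$, the tree queries an element of
$B\setminus B_0$. Otherwise, for every $B''\subseteq B$, the tree follows the
same path on $y^{B''}$ as on $y^{B''\cap B_0}$, and the function does not depend
on the elements of $B\setminus B_0$. So the next element can be taken from a set
of at most $2^s\ell$ variables that is determined by $B_0$. The number of lists
is at most $\prod_{s=0}^{i-1}2^s\ell=\ell^i2^{\binom i2}$.
\end{proof}

\subsection{Small Circuits Collapse}\label{sec:collapse}

\begin{proof}[Proof of Lemma~\ref{lem:collapse}]
Sample $L$ as the last set of a chain
$X=L_0\supseteq L_1\supseteq\dots\supseteq L_d$, where each step keeps each
element independently with probability $q=1/(48\ell)$. In $d$ rounds we
construct sets $Z_1,\dots,Z_d$, each of size at most $t$. With
$X_i=L_i\setminus(Z_1\cup\dots\cup Z_i)$, we maintain two invariants after round
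$i$.
\begin{enumerate}
\item Once the variables outside $X_i$ are fixed according to $y$, every node of
  height at most $i$ has a decision tree of depth at most $\ell$.
\item We have revealed only $L_1,\dots,L_i$ and the values of $y$ outside $X_i$,
  and given this information $y$ is uniform on $X_i$.
\end{enumerate}
Both hold for $i=0$ by assumption.

Consider round $i+1$. Up to negation, a node of height $i+1$ is an AND or an OR
of gates of height at most $i$. By the first invariant, the node or its negation
is a CNF of width at most $\ell$ over $X_i$. Reveal $L_{i+1}$ and the values of
$y$ on $X_i\setminus L_{i+1}$. By the second invariant this is a $q$-random
restriction of $X_i$. We apply Theorem~\ref{thm:switch} to these at most $S$
formulas. Except with probability $S(24q\ell)^t=S2^{-t}$, there is a decision
tree of depth at most $t$ at whose leaves all of them have decision trees of
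depth at most $\ell$.

Choose this tree as a function of the information revealed so far, run it on
$y$, and let $Z_{i+1}$ be the set of variables it queries. The variables that
were not queried remain uniform, and further restrictions do not increase the
depth of the trees for lower nodes. So both invariants are maintained. All $d$
rounds succeed except with probability $dS2^{-t}$, and then
$Z=Z_1\cup\dots\cup Z_d$ is as required.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that, for bounded-depth verifiers of size $n^{o(\log n)}$, the
interactive cost of refuting $k$-clique on $\calG(n,1/2)$ is $n^{2\pm o(1)}/k^2$
for $3\log n\le k\le n^{1-\eps}$, and that witnesses need $n^{2-o(1)}/k$ bits.
For polynomially large $k$, randomized interaction is thus provably cheaper than
any witness. We mention three questions that remain.

We have no matching upper bound for witnesses, and for $k$ well below $\sqrt n$
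we expect that no witnesses of polynomial length exist. Can
Corollary~\ref{cor:witness} be improved to $n^{2-\eps}$ bits for
$k=n^{1/2-\eps}$? Tur\'an's construction shows that bounding the density
accepted under each witness separately cannot achieve this.

The interactive lower bound fails once the verifier has majority gates. Iterated
addition, iterated multiplication and division have constant-depth threshold
circuits~\cite{HAB02}, so such a verifier can evaluate $\widetilde E$ in
Theorem~\ref{thm:upper} by itself, and the cost drops to $\polylog n$. This
argument does not apply to witnesses. Does Theorem~\ref{thm:density} hold for
circuits with parity gates?

Finally, our encoding of the graph uses that the edge probability is $1/2$. Does
an analogue of Theorem~\ref{thm:main} hold for constant $k$ at the threshold
density $n^{-2/(k-1)}$, for circuits of size $n^{o(k)}$?

\end{document}
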